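\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sph}{\mathbb S}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of the Llarull theorem for bands]{A short proof of the spectral Llarull theorem for bands in dimensions three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chai and Wan proved a Llarull type rigidity theorem for three- and four-dimensional bands with a spectral scalar curvature bound, without a spin assumption. We give a short proof. One conformal change reduces the theorem to a strict inequality for an ordinary $\mu$-bubble. We measure the comparison map in the Hilbert--Schmidt norm, and rigidity then follows by linear algebra. No warped $\mu$-bubble, foliation, geometric flow or earlier rigidity theorem is used. The method also proves the conical versions of the theorem with no hypothesis on the source near its singular set.
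\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
All data are smooth. Throughout,
\[
n=k+1\in\{3,4\},\qquad \gamma\ge0,\qquad \kappa:=2k-(k-1)\gamma>0 .
\]
The last condition says that $\gamma<4$ if $n=3$ and $\gamma<3$ if $n=4$. The \emph{spectral scalar curvature} of a metric $g$ and a function $u>0$ is
\[
\Lambda_{g,u}=-\gamma u^{-1}\Delta_g u+\tfrac12R_g .
\]
A \emph{band} is a compact connected oriented Riemannian $n$-manifold $M$ whose boundary is split into two nonempty unions of components, $\partial_-M$ and $\partial_+M$. On all of $\partial M$, we let $\nu$ be the outward unit normal and $H=\dv_{\partial M}\nu$.

The model is $X=[t_-,t_+]\times\Sph^k$ with the metric $g_\xi=dt^2+\xi(t)^2g_{\Sph^k}$ and a function $v(t)>0$, where $\xi$ is a positive constant multiple of $v^{2-\gamma}$. Thus $v=\xi^{1/(2-\gamma)}$ up to a constant factor if $\gamma\neq2$, and $\xi$ is constant if $\gamma=2$. Put
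\[
m=k\,\frac{\xi'}{\xi}+\gamma\,\frac{v'}{v}=\kappa\,\frac{v'}{v},\qquad \Lambda_0(t)=\Lambda_{g_\xi,v}.
\]

\begin{theorem}[Chai--Wan {\cite[Theorem 1.4 and Remark 1.5]{CW}}]\label{main}
Assume $m'<0$. Let $(M,g)$ be a band, and let $f=(\tau,F)\colon(M,g)\to(X,g_\xi)$ be a distance non-increasing map of nonzero degree with $\tau=t_\pm$ on $\partial_\pm M$. Suppose that a function $u>0$ satisfies
\begin{enumerate}
\item[(a)] $\Lambda_{g,u}\ge\Lambda_0\circ\tau$ on $M$;
\item[(b)] $H+\gamma\,\partial_\nu\log u\ge\pm m(t_\pm)$ on $\partial_\pm M$.
\end{enumerate}
Then $f$ is an isometry. If $\gamma>0$, then $u$ is a constant multiple of $v\circ\tau$.
\end{theorem}

The sign in (b) appears because \cite{CW} uses the inward normal on $\partial_-M$. For $\gamma=0$ the hypotheses do not involve $u$. The condition $\gamma\ge0$ is imposed in \cite[\S3.1]{CW} and is necessary; see Remark~\ref{neg}.

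\subsection*{Previous results}
The subject starts with Llarull's theorem \cite{Ll} and its strengthening by Listing \cite{Li}. For $\gamma=0$, rigidity of bands was studied by Gromov \cite[\S5.5]{Gr}. It was proved for spin manifolds in \cite{CZ,BBHW,WX}, and by other methods in dimension three in \cite{HLS,HKKZ}. Cecchini, Wang, Xie and Zhu \cite[Proposition 3.1]{CWXZ} excluded strict inequalities in (a) and (b) for non-spin four-dimensional bands with $\gamma=0$. They deduced rigidity of $\Sph^4$ using the Ricci flow and the harmonic map heat flow. Recently Wang, Wang, Xie and Zhu \cite{WWXZ} removed the spin assumption in all dimensions for spheres and strictly convex Euclidean domains, by a dimension descent through singular capillary hypersurfaces.

To my knowledge, the only proof of Theorem~\ref{main} is the one in \cite{CW}. It uses
\begin{enumerate}
\item[(i)] the second variation of warped $\mu$-bubbles;
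\item[(ii)] existence of a minimizer when the barriers are not strict, following \cite{CS};
\item[(iii)] an analysis of equality on the minimizer, based on Listing's rigidity theorem;
\item[(iv)] a foliation near the minimizer, built with the implicit function theorem;
\item[(v)] a differential inequality along the foliation, and a continuation argument.
\end{enumerate}

\subsection*{What is new}
Sections~\ref{s:strict}--\ref{s:proof} prove Theorem~\ref{main} with none of (i)--(v). There are two observations. First, the metric $u^{2\gamma/k}g$ turns the spectral problem into an unweighted one, over the whole range of $\gamma$. Second, the strict obstruction remains true when $dF$ is measured in the Hilbert--Schmidt norm. Consequently, any point where $df$ is not an isometry gives a strict inequality, and an explicit conformal factor spreads this strictness over $M$ and $\partial M$. We never have to study a hypersurface in the equality case.

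Section~\ref{s:cone}, which is not needed for Theorem~\ref{main}, extends the argument to conical ends. It proves the conical theorems \cite[Theorems 1.8 and 1.10]{CW} without their hypotheses on tangent cones, on the cone angle and on the asymptotics of $u$. Removing the tangent cone hypothesis was left open in \cite{CW}.

Several ideas are borrowed. Applying a Llarull type estimate on a $\mu$-bubble is due to Gromov \cite{Gr}; see also \cite{CWXZ}. The spectral flow proof of that estimate is due to Li, Su and Wang \cite{LSW}; see also \cite{Ba}. Spreading strict positivity conformally is classical \cite{Ka}. It was combined with quantities that see all singular values of a differential in \cite{CLZ}, and for boundary maps in \cite{WWZ,WWXZ}. Absorbing a weight into the metric is also a familiar device; see for example \cite{LLS}.

\subsection*{Quoted results}
Apart from textbook material, we use two standard facts. Neither is a comparison or rigidity theorem.

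\smallskip
\noindent\textbf{(A) Existence of $\mu$-bubbles} (\cite[\S5]{Gr}, \cite[Lemmas 4.2--4.4]{Ra}). Let $M$ be a band of dimension at most $7$, and let $h\in C^\infty(M)$ satisfy $H>\pm h$ on $\partial_\pm M$. Then the interior of $M$ contains a smooth closed oriented hypersurface $\Sigma$, homologous to $\partial_+M$, with unit normal $N$, second fundamental form $A$ and mean curvature $h$, such that
\[
\int_\Sigma|d\rho|^2\ge\int_\Sigma\bigl(\Ric(N,N)+|A|^2+\partial_Nh\bigr)\rho^2
\qquad\text{for all Lipschitz }\rho\colon\Sigma\to\mathbb R .
\]

\noindent\textbf{(B) Spectral flow} (\cite[\S7]{APS}, \cite{Ge}). Let $\Sigma$ be a closed Riemannian spin $3$-manifold and let $F\colon\Sigma\to SU(2)$ be smooth. For $0\le r\le 1$, let $D_r$ be the Dirac operator twisted by the connection $d+rF^{-1}dF$ on $\Sigma\times\mathbb C^2$. The spectral flow of this family is $\pm\deg F$. In particular, if $\deg F\ne0$, then some $D_r$ has nonzero kernel.

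\section{The strict inequality}\label{s:strict}

From now on $|dF|$ denotes the \emph{Hilbert--Schmidt norm}: $|dF|^2=\sum_i|dF(e_i)|^2$ for an orthonormal basis $(e_i)$. The sphere $\Sph^k$ has radius one.

\begin{lemma}\label{closed}
Let $\Sigma$ be a closed connected oriented Riemannian $k$-manifold, and let $F\colon\Sigma\to\Sph^k$ have nonzero degree. Then there is a Lipschitz function $\rho\not\equiv0$ with
\[
\int_\Sigma\bigl(4|d\rho|^2+R_\Sigma\,\rho^2\bigr)\le(k-1)\int_\Sigma|dF|^2\rho^2 .
\]
\end{lemma}

\begin{proof}
If $k=2$, take $\rho=1$. By the Gauss--Bonnet theorem,
\[
\int_\Sigma R_\Sigma\le8\pi\le2\int_\Sigma|\det dF|\le\int_\Sigma|dF|^2 .
\]

If $k=3$, then $\Sigma$ is spin. Identify $\Sph^3$ with $SU(2)$. By (B) there are $r\in[0,1]$ and $s\not\equiv0$ with $D_rs=0$. The matrix $\omega_i=F^{-1}dF(e_i)$ has operator norm $|dF(e_i)|$. The curvature of $d+rF^{-1}dF$ is $\Omega_{ij}=-r(1-r)[\omega_i,\omega_j]$. Since $r(1-r)\le\frac14$,
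\[
\sum_{i<j}\|\Omega_{ij}\|\le\frac12\sum_{i<j}|dF(e_i)|\,|dF(e_j)|\le\frac12|dF|^2 .
\]
The Lichnerowicz formula $D_r^2=\nabla^*\nabla+\frac14R_\Sigma+\sum_{i<j}e_ie_j\otimes\Omega_{ij}$ therefore gives
\[
0\ge\int_\Sigma\Bigl(|\nabla s|^2+\tfrac14R_\Sigma|s|^2-\tfrac12|dF|^2|s|^2\Bigr).
\]
Take $\rho=|s|$ and use Kato's inequality $|d\rho|\le|\nabla s|$.
\end{proof}

\begin{lemma}\label{strict}
Let $M$ be a band, and let $F\colon M\to\Sph^k$ have nonzero degree on $\partial_+M$. Then no $h\in C^\infty(M)$ satisfies both
\[
R+\tfrac{k+1}{k}h^2-2|dh|-(k-1)|dF|^2>0\ \text{ on }M
\qquad\text{and}\qquad H>\pm h\ \text{ on }\partial_\pm M .
\]
\end{lemma}

\begin{proof}
Suppose that $h$ does. The hypersurface given by (A) has a component $\Sigma$ on which $F$ has nonzero degree. By the Gauss equation and $|A|^2\ge h^2/k$,
\[
2\bigl(\Ric(N,N)+|A|^2+\partial_Nh\bigr)=R-R_\Sigma+|A|^2+h^2+2\partial_Nh>(k-1)|dF|^2-R_\Sigma .
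\]
So (A) gives $\int_\Sigma(2|d\rho|^2+R_\Sigma\rho^2)>(k-1)\int_\Sigma|dF|^2\rho^2$ for every Lipschitz $\rho\not\equiv0$. Since $|dF|\ge|d(F|_\Sigma)|$, this contradicts Lemma~\ref{closed}.
\end{proof}

\section{The conformal change}

Given $g$, $F$ and smooth functions $\varphi,\mu$ on $M$, define the continuous function
\[
Q(\varphi,\mu)=R-2\Delta\varphi-\tfrac{k-1}{k}|d\varphi|^2+\tfrac{k+1}{k}\mu^2-2\bigl|d\mu-\tfrac1k\mu\,d\varphi\bigr|-(k-1)|dF|^2 .
\]
For $\tilde g=e^{2\varphi/k}g$ and $h=e^{-\varphi/k}\mu$, the usual conformal formulas in dimension $k+1$ give
\begin{equation}\label{conf}
\begin{aligned}
R_{\tilde g}+\tfrac{k+1}{k}h^2-2|dh|_{\tilde g}-(k-1)|dF|_{\tilde g}^2&=e^{-2\varphi/k}\,Q(\varphi,\mu),\\
H_{\tilde g}\mp h&=e^{-\varphi/k}\,(H+\partial_\nu\varphi\mp\mu).
\end{aligned}
\end{equation}
Expanding the square and using the triangle inequality, we also get
\begin{equation}\label{pert}
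Q(\varphi+\varepsilon\psi,\mu)\ge Q(\varphi,\mu)+2\varepsilon\bigl(-\Delta\psi-C|d\psi|\bigr)
\end{equation}
for $\varepsilon>0$, at every point where $\varepsilon|d\psi|\le1$ and $C\ge|d\varphi|+|\mu|+1$.

\begin{proposition}\label{weak}
Let $M$ and $F$ be as in Lemma~\ref{strict}. If $Q(\varphi,\mu)\ge0$ on $M$ and $H+\partial_\nu\varphi\ge\pm\mu$ on $\partial_\pm M$, then $Q(\varphi,\mu)\equiv0$.
\end{proposition}

\begin{proof}
Otherwise $Q(\varphi,\mu)>0$ on the closure of an open ball $U$ in the interior of $M$. Take a Morse function $q$ that is positive in the interior and has $q=0$ and $\partial_\nu q<0$ on $\partial M$. As $M$ is connected, a diffeomorphism supported in the interior moves its finitely many critical points into $U$. So we may assume $dq\ne0$ on $M\setminus U$. (Such functions are the standard weights in Carleman estimates \cite{FI}.)

Put $C=\max_M(|d\varphi|+|\mu|)+1$ and $\psi=-e^{\lambda q}$. For a large constant $\lambda$,
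\[
-\Delta\psi-C|d\psi|=\lambda e^{\lambda q}\bigl(\lambda|dq|^2+\Delta q-C|dq|\bigr)>0\ \text{ on }M\setminus U,
\qquad \partial_\nu\psi>0\ \text{ on }\partial M .
\]
Let $\varepsilon>0$ be small. By \eqref{pert}, $Q(\varphi+\varepsilon\psi,\mu)>0$ both on $M\setminus U$ and on $U$. Moreover $H+\partial_\nu(\varphi+\varepsilon\psi)>\pm\mu$ on $\partial_\pm M$. By \eqref{conf}, applied to $\varphi+\varepsilon\psi$, this contradicts Lemma~\ref{strict}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

Functions of $t$ are regarded as functions on $M$ by composition with $\tau$. Put
\[
\varphi=\gamma\log u,\qquad \beta=\frac{k+1}{k}-\frac{\gamma}{k\kappa}=\frac{2k+2-k\gamma}{\kappa}.
\]

\noindent\emph{Step 1: a pointwise inequality.}
Let $x=|d\log u|$. Then
\[
R-2\Delta\varphi-\tfrac{k-1}{k}|d\varphi|^2=2\Lambda_{g,u}+\tfrac{\gamma}{k}\kappa x^2,
\qquad
\bigl|d\mu-\tfrac1k\mu\,d\varphi\bigr|\le|d\mu|+\tfrac\gamma k|\mu|x .
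\]
Since $\kappa x^2-2|\mu|x\ge-\mu^2/\kappa$, every function $\mu$ satisfies
\begin{equation}\label{spec}
Q(\varphi,\mu)\ge2\Lambda_{g,u}+\beta\mu^2-2|d\mu|-(k-1)|dF|^2 .
\end{equation}

In the model, write $b=v'/v$ and $a=\xi'/\xi=(2-\gamma)b$, so that $m=ka+\gamma b=\kappa b$. We have
\[
R_{g_\xi}=k(k-1)\xi^{-2}-2ka'-k(k+1)a^2,\qquad v^{-1}\Delta_{g_\xi}v=b'+b^2+kab .
\]
Also $k(k+1)a^2+2\gamma(b^2+kab)=\kappa(2k+2-k\gamma)b^2=\beta m^2$. Hence
\begin{equation}\label{model}
2\Lambda_0+\beta m^2+2m'=k(k-1)\xi^{-2}.
\end{equation}
Take $\mu=m\circ\tau$ in \eqref{spec}. By \eqref{model} and $m'<0$, we get $Q(\varphi,m\circ\tau)\ge E$, where
\begin{equation}\label{defect}
E:=2(\Lambda_{g,u}-\Lambda_0)+2|m'|\,(1-|d\tau|)+(k-1)\xi^{-2}\bigl(k-\xi^2|dF|^2\bigr).
\end{equation}

\noindent\emph{Step 2: $f$ is an isometry.}
All three terms of $E$ are nonnegative. For the first this is (a). For the other two, $df$ has operator norm at most $1$. So $|d\tau|\le1$, and $\xi\,dF$ has operator norm at most $1$ and rank at most $k$.

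The degree of $F$ on $\partial_+M$ is $\deg f\neq0$, and (b) is the boundary hypothesis of Proposition~\ref{weak}. The proposition gives $E\equiv0$. Thus $\Lambda_{g,u}=\Lambda_0$, $|d\tau|=1$, and
\[
|df|^2=|d\tau|^2+\xi^2|dF|^2=1+k=n .
\]
The $n$ singular values of $df$ are at most $1$, so they all equal $1$. The map $f$ sends boundary to boundary. It sends interior to interior, because $\tau$ has no critical point. So $f$ is a proper local isometry of manifolds with boundary, and hence a covering. Since $X$ is simply connected and $M$ is connected, $f$ is an isometry.

\smallskip
\noindent\emph{Step 3: the function $u$.}
Let $\gamma>0$, identify $M$ with $X$, and put $w=\log(u/v)$. The equation $\Lambda_{g,u}=\Lambda_0$ and condition (b) become
\begin{equation}\label{w}
\dv(v^2\nabla w)+v^2|dw|^2=0\ \text{ on }M,\qquad\partial_\nu w\ge0\ \text{ on }\partial M .
\end{equation}
Integration gives $\int_Mv^2|dw|^2\le0$, so $w$ is constant. This proves Theorem~\ref{main}.\qed

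\begin{remark}\label{neg}
The theorem fails for $\gamma<0$. Take $M=X$ and $f=\mathrm{id}$. Choose $g\ge g_\xi$ that equals $g_\xi$ near $\partial X$ and contains a round cylinder of length $1$ and small radius $r$. To build it, patch in the metric $r^2|y|^{-2}|dy|^2$ on a sufficiently small annulus in an interior coordinate chart $y$. Let $u>0$ be the first eigenfunction of $-|\gamma|\Delta_g-\frac12R_g+\Lambda_0$ with boundary condition $\partial_\nu u=(\partial_\nu\log v)u$. A test function supported on the cylinder shows that its eigenvalue satisfies
\[
\lambda_1\le|\gamma|\pi^2-\tfrac12k(k-1)r^{-2}+\max\Lambda_0<0
\]
for small $r$. Then $\Lambda_{g,u}=\Lambda_0-\lambda_1>\Lambda_0$ and (b) holds with equality, but $f$ is not an isometry.
\end{remark}

\section{Conical ends}\label{s:cone}

Let $J$ be $[t_-,t_+]$ with one or both endpoints removed. In this section $\xi$, $v$, $m$ and $\Lambda_0$ are as before, but are defined only on $J$.

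\begin{theorem}\label{cone}
Assume that $0\le\gamma<2$, that $m'<0$ on $J$, and that $\xi(t)=O(|t-t_*|)$ at each removed endpoint $t_*$. Let $(M,g)$ be a connected oriented Riemannian $n$-manifold, possibly incomplete and possibly with boundary. Let $f=(\tau,F)\colon(M,g)\to(J\times\Sph^k,g_\xi)$ be a proper distance non-increasing map of nonzero degree that sends boundary to boundary. Suppose that $u>0$ satisfies \textup{(a)} and \textup{(b)}, where $\partial_\pm M=\partial M\cap\{\tau=t_\pm\}$ may be empty. Then the conclusions of Theorem~\ref{main} hold.
\end{theorem}

To obtain \cite[Theorems 1.8 and 1.10]{CW}, apply this to the complement of the preimage of the cone point. The case $\gamma=0$, $\xi=\sin t$, $J=(0,\pi)$ is the rigidity of the sphere with two antipodal points removed. This is proved in \cite{BBHW,WX} for spin manifolds; here the four-manifold need not be spin.

The proof modifies $m$ to create barriers, in the spirit of \cite{Zh}. The resulting error is absorbed by a compactly supported conformal factor of the kind used in \cite{Lo}.

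\begin{proof}
Keep $\varphi$, $\beta$ and $E\ge0$ from Section~\ref{s:proof}. As $\gamma<2$, we have $\beta>0$.

\smallskip
\noindent\emph{Barriers.}
The function $P=\xi^kv^2$ satisfies $P'/P=\beta m$, and $\int dt/P$ diverges at each removed endpoint. The decreasing function $m$ is a positive multiple of $(\log\xi)'$, and $\log\xi\to-\infty$ at a removed endpoint. So $\pm m<0$ near $t_\pm$ if $t_\pm$ is removed.

We can therefore choose a smooth nondecreasing $\sigma\colon J\to[-1,1]$ with $\sigma m\le0$ such that $\sigma=\pm1$ near a removed endpoint $t_\pm$, and $\sigma=0$ near a retained endpoint. Let $G$ be the primitive of $\sigma/P$ that vanishes where $\sigma=0$. Then $G\ge0$, and $G\to\infty$ at each removed endpoint. For $L,\eta>0$, define on the compact interval $\{G\le L\}$
\[
z=L+\eta-G,\qquad y=\frac2\beta\,\frac{z'}{z}=-\frac{2\sigma}{\beta Pz},\qquad \hat m=m+y .
\]
Differentiating gives
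\[
2y'+2\beta my+\beta y^2=-\frac{4\sigma'}{\beta Pz}.
\]
Since $my\ge0$, we have $y'\le0$, so $\hat m'\le m'<0$. Now \eqref{spec} and \eqref{model} give
\begin{equation}\label{err}
Q(\varphi,\hat m\circ\tau)\ge E-\frac{4\sigma'}{\beta Pz}\qquad\text{on }M_L:=\{G\circ\tau\le L\}.
\end{equation}

\noindent\emph{The function $E$ vanishes.}
Suppose that $E>0$ on the closure of a small open ball $U$ in the interior of $M$. Let $J_0\subset(t_-,t_+)$ be a compact interval containing the support of $\sigma'$. The set $K=\tau^{-1}(J_0)$ is compact and misses $\partial M$. Choose a compact connected smooth domain $W\subset M\setminus\partial M$ whose interior $W^\circ$ contains $K\cup\overline U$.

Choose $q$ on $W$ as in the proof of Proposition~\ref{weak}, and put $C=\max_W(|d\varphi|+|m|)+2$. Let $\psi=-e^{-\lambda/q}$ on $W^\circ$ and $\psi=0$ elsewhere. This function is smooth, and for large $\lambda$,
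\[
-\Delta\psi-C|d\psi|=\frac{\lambda}{q^2}e^{-\lambda/q}\Bigl(\frac{\lambda-2q}{q^2}|dq|^2+\Delta q-C|dq|\Bigr)>0\qquad\text{on }W^\circ\setminus U .
\]
Fix $\varepsilon>0$ so small that $\varepsilon|d\psi|\le1$ and
\[
E_1:=E+2\varepsilon\bigl(-\Delta\psi-C|d\psi|\bigr)>0\qquad\text{on }W^\circ .
\]
Outside $W^\circ$ we have $E_1=E\ge0$.

As $L\to\infty$, we have $1/z\to0$ on $W$, uniformly in $\eta$. So for large $L$ we have $W\subset M_L$ and $|y|\le1$ on $W$. Then \eqref{pert} and \eqref{err} give
\[
Q(\varphi+\varepsilon\psi,\hat m\circ\tau)\ge E_1-\frac{4\sigma'}{\beta Pz}\qquad\text{on }M_L .
\]
The last term is supported in the compact set $K\subset W^\circ$. Hence, for large $L$ and every $\eta>0$, the right side is nonnegative on $M_L$ and positive on $W^\circ$. Fix such an $L$ that is a regular value of $G\circ\tau$.

Let $M'$ be the component of the compact manifold $M_L$ that contains $W$. The map $f\colon M'\to\{G\le L\}\times\Sph^k$ sends boundary to boundary. Its degree is $\deg f$, because $M'$ contains the whole preimage of $J_0\times\Sph^k$. So $M'$ is a band, with $\partial_\pm M'$ lying over the two endpoints of $\{G\le L\}$, and $F$ has nonzero degree on $\partial_+M'$.

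Near $\partial M$ we have $\psi=0$ and $\hat m=m$. On $\partial_\pm M'\setminus\partial M$ we have $z=\eta$ and $\pm\sigma>0$, so $\pm\hat m\to-\infty$ there as $\eta\to0$. Thus, for small $\eta$,
\[
H+\partial_\nu(\varphi+\varepsilon\psi)\ge\pm\hat m\qquad\text{on }\partial_\pm M' .
\]
This contradicts Proposition~\ref{weak}. Therefore $E\equiv0$, and $f$ is an isometry by the covering argument in Step~2.

\smallskip
\noindent\emph{The function $u$.}
If $\gamma>0$, then \eqref{w} holds. Multiply it by $\zeta^2$, where $\zeta=\max(1-G/L,0)$, and integrate by parts. The Cauchy--Schwarz inequality and $P|G'|\le1$ give
\[
\int_M\zeta^2v^2|dw|^2\le4\int_Mv^2|d\zeta|^2=\frac{4|\Sph^k|}{L^2}\int_{\{G\le L\}}P\,(G')^2\,dt\le\frac{8|\Sph^k|}{L}.
\]
Letting $L\to\infty$ shows that $w$ is constant.
\end{proof}

\end{document}
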